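\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[The Szeg\H{o}--Weinberger inequality for the regional fractional Laplacian]{The Szeg\H{o}--Weinberger inequality for the regional fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every dimension $N$ and for every order $s\in(0,1)$, balls are the only maximizers of the first nonzero eigenvalue of the regional fractional Laplacian among bounded sets of given volume. The inequality holds with a quadratic remainder term, whose exponent is optimal for $N\ge2$. For the regional logarithmic Laplacian, which corresponds to $s=0$, we obtain a sharp bound for the sum of the first $N$ nonzero eigenvalues.
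\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Two isoperimetric inequalities stand at the beginning of spectral geometry. Among domains of given volume, the ball minimizes the first Dirichlet eigenvalue of the Laplacian, by the theorem of Faber and Krahn, and it maximizes the first nonzero Neumann eigenvalue, by the theorem of Szeg\H{o} \cite{Sz} and Weinberger \cite{We}. The first inequality has long been known for the fractional Laplacian \cite{BLM}, and it also holds for the logarithmic Laplacian \cite{CW}. For the second one, it matters how the nonlocal Neumann condition is imposed. For the exterior condition introduced in \cite{DRV}, Bobkov and Parini \cite{BP2} have shown very recently that the Szeg\H{o}--Weinberger inequality is false for all $s\in(0,1)$ and $N\ge2$: no bounded Lipschitz set is a maximizer.

The present paper deals with the other standard Neumann realization, the regional fractional Laplacian $(-\Delta)^s_\Omega$. It generates a stable process whose jumps are confined to $\Omega$, see \cite{BBC}. Its first nonzero eigenvalue determines the best constant in the Poincar\'e--Wirtinger inequality for the Gagliardo seminorm of $\Omega$, and it converges to the classical Neumann eigenvalue as $s\to1^-$, see \cite{DS}. Temgoua and Weth \cite{TW} analyzed the opposite limit $s\to0^+$. They showed that it is governed by the regional logarithmic Laplacian $L^\Omega_\Delta$, and they asked for bounds on the eigenvalues of this operator in terms of $\Omega$. To our knowledge, the maximizing shape in dimension $N\ge2$ has not been identified for any order $s\in[0,1)$. We show that it is the ball for all of them.

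We follow the notation of \cite{TW}. Let $N\ge1$, $s\in[0,1)$, and let $\Omega\subset\R^N$ be a bounded measurable set of positive measure. We put
\[
\cD^s_\Omega u(x)=\mathrm{P.V.}\int_\Omega\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,\qquad
\cE_{s,\Omega}(u,v)=\frac12\int_\Omega\int_\Omega\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy
\]
and
\begin{equation}\label{def-lambda}
\lambda^\Omega_{1,s}=\inf\Big\{\cE_{s,\Omega}(u,u)\::\:\|u\|_{L^2(\Omega)}=1,\ \int_\Omega u\,dx=0\Big\}.
\end{equation}
If $\Omega$ is an open Lipschitz set, the form $\cE_{s,\Omega}$ has discrete spectrum $0=\lambda^\Omega_{0,s}<\lambda^\Omega_{1,s}\le\lambda^\Omega_{2,s}\le\dots$, and \eqref{def-lambda} is the first nonzero eigenvalue \cite[Section 3]{TW}. The two operators mentioned above are $(-\Delta)^s_\Omega=c_{N,s}\cD^s_\Omega$ for $s>0$ and $L^\Omega_\Delta=c_N\cD^0_\Omega$, where
\[
c_{N,s}=\frac{s4^s\Gamma(\frac N2+s)}{\pi^{N/2}\Gamma(1-s)},\qquad c_N=\frac{\Gamma(\frac N2)}{\pi^{N/2}}=\frac{2}{|S^{N-1}|}.
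\]
Their eigenvalues are $\mu^\Omega_{n,s}=c_{N,s}\lambda^\Omega_{n,s}$ and $\mu^\Omega_{n,0}=c_N\lambda^\Omega_{n,0}$, respectively. Finally, $B$ is the open unit ball, and
\[
\cA(\Omega)=\inf\Big\{\frac{|\Omega\,\triangle\,B'|}{|\Omega|}\::\:B'\text{ is a ball with }|B'|=|\Omega|\Big\}
\]
is the Fraenkel asymmetry. Our main result reads as follows.

\begin{thm}\label{thm-main}
Let $N\ge1$ and $s\in(0,1)$. There is a constant $c=c(N,s)>0$ such that
\begin{equation}\label{SW}
|\Omega|^{\frac{2s}N}\mu^\Omega_{1,s}\le|B|^{\frac{2s}N}\mu^B_{1,s}-c\,\cA(\Omega)^2
\end{equation}
for every bounded measurable set $\Omega\subset\R^N$ of positive measure. In particular, up to null sets, balls are the only maximizers of $\mu^\Omega_{1,s}$ at fixed volume. If $N\ge2$, the exponent $2$ in \eqref{SW} cannot be replaced by a smaller one.
\end{thm}

The local counterpart of \eqref{SW}, with the same optimal exponent, is due to Brasco and Pratelli \cite{BrPr}. In the local case the eigenfunctions of the ball are given by Bessel functions. No such formula is known for $s\in(0,1)$, and the following qualitative description takes its place.

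\begin{thm}\label{thm-ball}
Let $N\ge1$ and $s\in(0,1)$. The eigenspace of $\mu^B_{1,s}$ is spanned by the $N$ functions $g(|x|)\frac{x_i}{|x|}$, where $g\in C^1([0,1])$ is positive on $(0,1]$ and $g(0)=g'(1)=0$. Moreover,
\[
r\mapsto\frac{rg'(r)}{g(r)}\quad\text{is a decreasing bijection of $(0,1)$ onto itself.}
\]
In particular, $g$ is increasing, $g(r)/r$ is decreasing, and $\log g$ is a concave function of $\log r$.
\end{thm}

For the exterior Neumann condition, antisymmetry of the corresponding eigenfunctions was proved in \cite{BP1} for $s$ close to $1$.

Our last result concerns the question of Temgoua and Weth. After a rigid motion, we may assume that
\begin{equation}\label{inertia}
\int_\Omega x\,dx=0,\qquad\int_\Omega x_ix_j\,dx=\frac{\delta_{ij}}{q_i}\qquad\text{with}\quad0<q_1\le\dots\le q_N.
\end{equation}
The numbers
\[
\eta_n(\Omega)=\frac1{|S^{N-1}|}\int_{S^{N-1}}\frac{q_n\omega_n^2}{q_1\omega_1^2+\dots+q_N\omega_N^2}\,d\omega,\qquad n=1,\dots,N,
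\]
add up to $1$. They are the classical depolarization factors of the ellipsoid $\{\sum_i q_ix_i^2<1\}$.

\begin{thm}\label{thm-log}
Let $\Omega\subset\R^N$ be a bounded open Lipschitz set. Then $\mu^\Omega_{n,0}\le2\eta_n(\Omega)$ for $n=1,\dots,N$, and therefore
\begin{equation}\label{log-sum}
\mu^\Omega_{1,0}+\dots+\mu^\Omega_{N,0}\le2.
\end{equation}
Equality in \eqref{log-sum} holds for balls, and it can only hold for ellipsoids. Moreover, $\mu^\Omega_{1,0}\le\frac2N$, with equality if and only if $\Omega$ is a ball. Sets are identified here up to null sets.
\end{thm}

The volume does not appear in these bounds because the eigenvalues of $L^\Omega_\Delta$ are invariant under dilations. Since $\eta_1(\Omega)\to0$ as $q_1/q_N\to0$, the theorem also shows that for $N\ge2$ there is no positive lower bound for $\mu^\Omega_{1,0}$ which is valid for all convex sets. We do not treat the eigenvalues with index $n>N$.

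Let us describe the proof of Theorem~\ref{thm-main}. Following Weinberger, we extend $g$ to $[0,\infty)$ and use the components of $G(x)=g(|x|)\frac{x}{|x|}$ as trial functions. In the local case, their energy is the integral over $\Omega$ of a decreasing radial function, and the comparison with the ball is immediate. Here it is a double integral with a kernel that is neither translation invariant nor isotropic, so the Riesz rearrangement inequality does not apply. (On the limitations of symmetrization for regional energies, see also \cite{JKX}.) Instead, we charge the interaction of two points to the one which is farther from the origin. This device is borrowed from the calibrations for nonlocal perimeters of Cabr\'e \cite{Ca}, see also Pagliari \cite{Pa}. It bounds the double integral by a single one, with equality for all centered balls, and reduces the theorem to showing that a certain function $Z$ satisfies $Z(r)\ge Z(1)\ge Z(r')$ for $r<1<r'$.

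This last property is the main difficulty, since $Z$ is not monotone. We derive it from the log-concavity in Theorem~\ref{thm-ball} and, for $s<\frac12$, from a weighted Hardy-type inequality. In the latter case we also depart from Weinberger's constant extension and continue $g$ by a multiple of $r^{1-2s}$.

Section~\ref{sec:prelim} collects properties of the spherical means of the kernel. Section~\ref{sec:setting} introduces the lowest odd eigenfunction in the ball, and Section~\ref{sec:concave} contains the proof of Theorem~\ref{thm-ball}. Theorem~\ref{thm-main} is proved in Section~\ref{sec:calib}, and Theorem~\ref{thm-log} in Section~\ref{sec:log}.

\section{Preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:calib}, the order $s\in(0,1)$ is fixed, and $c,C$ denote positive constants depending only on $N$ and $s$. We write $B_r$ for the ball of radius $r$ centered at $0$, and $S=\partial B$ for the unit sphere, equipped with the counting measure if $N=1$. We abbreviate
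\[
K(z)=|z|^{-N-2s},\qquad\hat x=\frac x{|x|},\qquad\cE_\Omega=\cE_{s,\Omega},\qquad\cE_\Omega(u)=\cE_\Omega(u,u),\qquad\theta=r\frac d{dr}.
\]
For vector fields, $\cD^s_\Omega$ acts componentwise and $\cE_\Omega$ is summed over the components. For $r\ne\rho$ we define
\[
k_0(r,\rho)=\int_SK(re_1-\rho\omega)\,d\omega,\qquad k_1(r,\rho)=\int_S\omega_1K(re_1-\rho\omega)\,d\omega.
\]
Both functions are symmetric and homogeneous of degree $-N-2s$, and
\[
\int_S\omega\,K(x-\rho\omega)\,d\omega=k_1(|x|,\rho)\,\hat x.
\]
For $0\le r<1$ we put $k_i(r)=k_i(r,1)$.

\begin{lemma}\label{lem-series}
For $0\le r<1$ we have $k_0(r)=\sum_{j\ge0}a_jr^{2j}$ and $k_1(r)=\sum_{j\ge0}b_jr^{2j+1}$, where $a_0=|S|$ and
\begin{equation}\label{recursion}
b_j=\frac{N+2j+2s}{N+2j}\,a_j,\qquad a_{j+1}=\frac{2j+2+2s}{2j+2}\,b_j.
\end{equation}
Moreover, $k_0-k_1\in L^1(0,1)$, and on $(0,1)$ we have
\begin{equation}\label{k-bounds}
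rk_0<k_1<k_0\le C(1-r)^{-1-2s},\qquad\theta(k_0-k_1)\ge-\Big(\frac N2+s\Big)(k_0-k_1).
\end{equation}
\end{lemma}

\begin{proof}
The functions $k_0,k_1$ extend holomorphically to the unit disc, where $1-2r\omega_1+r^2$ has no zeros. Let $f(y)=K(e_1-y)$. With the Pochhammer symbol $(\cdot)_j$, Pizzetti's formula states that
\[
\int_Sf(r\omega)\,d\omega=|S|\sum_{j\ge0}\frac{\Delta^jf(0)}{4^jj!\,(\frac N2)_j}\,r^{2j},\qquad\text{and}\qquad\Delta^jf(y)=\frac{4^j(\frac N2+s)_j(1+s)_j}{|e_1-y|^{N+2s+2j}}.
\]
This gives $a_j$. To obtain $b_j$, we apply the same formula to $\partial_1f$ and use
\[
r^{N-1}k_1(r)=\int_{B_r}\partial_1f\,dy,\qquad\partial_1\Delta^jf(0)=(N+2s+2j)\Delta^jf(0).
\]
This proves \eqref{recursion}, and hence $rk_0<k_1$. The inequality $k_1<k_0$ is clear, and the upper bound for $k_0$ follows from $|re_1-\omega|^2=(1-r)^2+r|e_1-\omega|^2$. Since $1-\hat y_1\le C\min\{1,|e_1-y|^2\}$, we have
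\begin{equation}\label{angular}
\int_{\R^N}(1-\hat y_1)K(e_1-y)\,dy<\infty,
\end{equation}
so $k_0-k_1$ is integrable. Finally, $k_0-k_1=\int_S(1-\omega_1)K(re_1-\omega)\,d\omega$ and
\[
\theta|re_1-\omega|^2=|re_1-\omega|^2-(1-r^2)\le|re_1-\omega|^2,
\]
which yields the last inequality in \eqref{k-bounds}.
\end{proof}

The next lemma is the property of the kernel which is responsible for log-concavity.

\begin{lemma}\label{lem-ratio}
Let $\kappa,r\in(0,1)$, and put $y_\kappa(r)=r^{-\kappa}k_1(r)$.
\begin{itemize}
\item[(i)] If $y_\kappa(r)\le k_0(r)$, then $\theta y_\kappa/y_\kappa\ge\theta k_0/k_0$ at $r$.
\item[(ii)] If $y_\kappa(r)\ge k_0(r)$, then $\theta y_\kappa\ge\theta k_0$ at $r$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{recursion}, we have $(\theta+N-1)k_1=r(\theta+N+2s)k_0$ and $\theta k_0=r(\theta+1+2s)k_1$. Solving for the derivatives gives
\begin{align*}
(1-r^2)\theta k_1&=(N+2s)rk_0+\big((1+2s)r^2-N+1\big)k_1,\\
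(1-r^2)\theta k_0&=(N+2s)r^2k_0-(N-2-2s)rk_1.
\end{align*}
Let $v(T)=\log\frac{k_0}{k_1}(e^{-T})$ for $T>0$. Then $v'=\theta k_1/k_1-\theta k_0/k_0$, and the system above becomes
\begin{equation}\label{riccati}
v'\sinh T=(1+2s)\sinh v-(N-1)(\cosh T-\cosh v).
\end{equation}
By Lemma~\ref{lem-series}, $0<v(T)<T$, and $v(T)=T+O(1)$ as $T\to\infty$. Write $r=e^{-T_0}$ and $\kappa_0=v(T_0)/T_0\in(0,1)$. We claim that
\begin{equation}\label{star}
v'(T_0)\ge\kappa_0.
\end{equation}
At every $T>0$ with $v(T)=\kappa_0T$, equation \eqref{riccati} shows that $v'(T)-\kappa_0$ has the sign of
\[
\Theta(T)=1+2s-\kappa_0\frac{\sinh T}{\sinh\kappa_0T}-2(N-1)\frac{\sinh\frac{(1+\kappa_0)T}2}{\sinh\kappa_0T}\,\sinh\frac{(1-\kappa_0)T}2.
\]
The function $\Theta$ is decreasing, because $\sinh(aT)/\sinh(bT)$ is increasing for $a>b>0$. If \eqref{star} failed, $v(T)-\kappa_0T$ would therefore have a negative derivative at each of its zeros in $[T_0,\infty)$. It would then be negative on $(T_0,\infty)$, contrary to $v(T)=T+O(1)$. So \eqref{star} holds.

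Note that $y_{\kappa_0}(r)=k_0(r)$, and that $y_\kappa(r)$ is increasing in $\kappa$. In case (i) we thus have $\kappa\le\kappa_0$, so that $\theta y_\kappa/y_\kappa-\theta k_0/k_0=v'(T_0)-\kappa\ge0$. In case (ii) we have $\kappa\in[\kappa_0,1]$. On this interval, the function
\[
\kappa\mapsto\theta y_\kappa(r)=r^{-\kappa}\big(\theta k_1(r)-\kappa k_1(r)\big)
\]
is positive and log-concave, so its minimum is attained at an endpoint. At $\kappa_0$ it is at least $\theta k_0(r)$ by \eqref{star}. At $1$ it equals $\sum_j2jb_jr^{2j}\ge\sum_j2ja_jr^{2j}=\theta k_0(r)$.
\end{proof}

For a function $v$ of the radius we define the vector field
\[
G_v(x)=v(|x|)\,\hat x.
\]
It is Lipschitz if $v$ is Lipschitz and $v(0)=0$. Suppose that $v$ is bounded on $(0,1)$ and of class $C^{1,1}$ near some $r\in(0,1)$. Then the principal value defining $\cD^s_BG_v$ converges uniformly near $\partial B_r$, and by $O(N)$-invariance
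\[
\cD^s_BG_v(x)=\cL v(|x|)\,\hat x
\]
there, with a continuous function $\cL v$. If in addition $v\ge0$ and $v(r)=0$, the integral converges absolutely and
\begin{equation}\label{touch}
\cL v(r)=-\int_0^1v(\rho)k_1(r,\rho)\rho^{N-1}d\rho\le0.
\end{equation}

\begin{lemma}\label{lem-L}
{\rm(i)} For $\kappa\in[0,1]$, the function $V_\kappa=r^{-\kappa}\cL(r^\kappa)$ satisfies
\begin{equation}\label{V-eq}
(\theta+2s)V_\kappa=r^{-\kappa}k_1-k_0\qquad\text{on $(0,1)$.}
\end{equation}
Moreover, $V_1$ is strictly increasing.

{\rm(ii)} Let $G_v\in C^{1,1}_{loc}(B)$ be bounded, and let $w$ be Lipschitz on $[0,1]$ with $w(0)=0$. Suppose that, near $r=1$, either $w$ vanishes or $v$ is constant. Then
\[
\cE_B(G_v,G_w)=|S|\int_0^1w\,\cL v\;r^{N-1}dr.
\]
\end{lemma}

\begin{proof}
(i) By scaling,
\[
r^{2s}V_\kappa(r)=\mathrm{P.V.}\int_{B_{1/r}}\big(1-|y|^\kappa\hat y_1\big)K(e_1-y)\,dy.
\]
Differentiation gives \eqref{V-eq}. If $\kappa=1$, the integrand is odd about $e_1$, so the ball of radius $\frac1r-1$ centered at $e_1$ does not contribute. The remaining integral is $O(r^{2s})$ as $r\to0$. Integrating \eqref{V-eq} from $0$, we find $V_1(r)=\sum_j\frac{b_j-a_j}{2j+2s}r^{2j}$, and all coefficients are positive.

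(ii) The identity is obvious if $K$ is replaced by $K\chi_{\{|z|>\eps\}}$. We let $\eps\to0$ by dominated convergence. The double integral $\cE_B(G_v,G_w)$ converges absolutely, and the truncated versions of $\cL v$ are uniformly bounded on $(0,R]$ for every $R<1$. If $v$ is constant near $1$, they are uniformly bounded on $(0,1)$ by \eqref{angular}.
\end{proof}

\section{Functional setting for the eigenvalue problem in the ball}\label{sec:setting}

An eigenfunction of $\cD^s_B$ with eigenvalue $\Lambda$ is a nonzero $u\in H^s(B)$ which satisfies $\cE_B(u,\varphi)=\Lambda\int_Bu\varphi\,dx$ for all $\varphi\in H^s(B)$. We need the following consequence of known regularity results.

\begin{lemma}\label{lem-reg}
Every eigenfunction $u$ of $\cD^s_B$ belongs to $C^\infty(B)\cap C^{1,\eps}(\ov B)$ for some $\eps>(2s-1)^+$. It solves the equation pointwise in $B$, and $\partial_\nu u=0$ on $\partial B$.
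\end{lemma}

\begin{proof}
The function $u$ is bounded by \cite[Theorem 1.4]{TW}. Hence it is H\"older continuous on $\ov B$ by \cite[Theorem 1.1]{Fa}. According to \cite[Theorem 1.1]{FR}, there is $\alpha_s\in((1-2s)^+,1-s)$ with the following property. If $0<\alpha<\alpha_s$, $2s+\alpha\ne1$ and $f\in C^\alpha(\ov B)$, then weak solutions in $H^s(B)$ of $\cD^s_Bu=f$ belong to $C^{2s+\alpha}(\ov B)$, and they satisfy $\partial_\nu u=0$ when $2s+\alpha>1$. Finitely many applications with $f=\Lambda u$ give the boundary regularity. The trivial extension of $u$ solves $(-\Delta)^su=Wu$ in $B$ with $W\in C^\infty(B)$, so $u\in C^\infty(B)$ by standard interior regularity.
\end{proof}

From now on, we let
\[
\lambda=\min\big\{\cE_B(u)\::\:u\in H^s(B)\text{ is odd in }x_1,\ \|u\|_{L^2(B)}=1\big\}>0.
\]
The minimum exists by compactness. Minimizers are eigenfunctions, since odd and even functions are orthogonal for both $\cE_B$ and the scalar product of $L^2(B)$. We shall see in Section~\ref{sec:concave} that $\lambda=\lambda^B_{1,s}$.

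\begin{lemma}\label{lem-odd}
The minimizer is unique up to sign and has the form $g(|x|)\hat x_1$ with $g\ge0$. The function $g$ belongs to $C^{1,\eps}([0,1])$ for some $\eps>(2s-1)^+$, the field $G_g$ is smooth in $B$, and
\[
\cL g=\lambda g,\quad g>0\quad\text{on $(0,1)$},\qquad g(0)=g'(1)=0.
\]
\end{lemma}

\begin{proof}
Let $B^+=B\cap\{x_1>0\}$, and let $\sigma$ be the reflection at $\{x_1=0\}$. For odd $u$,
\[
\cE_B(u)=\int_{B^+}\int_{B^+}\Big((u(x)-u(y))^2K(x-y)+(u(x)+u(y))^2K(x-\sigma y)\Big)dx\,dy.
\]
Since $K(x-y)>K(x-\sigma y)$ here, replacing $u$ by $|u|$ in $B^+$ strictly lowers the energy if $u$ changes sign in $B^+$. So no minimizer has mean zero in $B^+$, which gives uniqueness. If $u\ge0$ in $B^+$ is a minimizer, its average with respect to the normalized Haar measure,
\[
\int_{O(N)}R_{11}\,u(Rx)\,dR=\frac{\hat x_1}{|S|}\int_Su(|x|\omega)\,\omega_1\,d\omega,
\]
is again an odd eigenfunction with eigenvalue $\lambda$. Hence $u=g(|x|)\hat x_1$ with $g\ge0$. Positivity follows from \eqref{touch}, and the other assertions follow from Lemma~\ref{lem-reg}.
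\end{proof}

The $i$-th component of a field $G_w$ is odd in $x_i$. Therefore
\begin{equation}\label{ground}
\cE_B(G_w)\ge\lambda\int_B|G_w|^2dx\qquad\text{for all Lipschitz functions $w$ with $w(0)=0$.}
\end{equation}

\section{Log-concavity of the profile and proof of Theorem~\ref{thm-ball}}\label{sec:concave}

Our plan is to replace a piece of the graph of $\log g$, viewed as a function of $\log r$, by a supporting line, and to show that this would lower the Rayleigh quotient. It is a variational relative of the convex envelope method of \cite{ALL}.

\begin{prop}\label{prop-concave}
We have $g(1)>0$, and $p(r)=rg'(r)/g(r)$ is a decreasing bijection of $(0,1)$ onto itself.
\end{prop}

\begin{proof}
For $\kappa\in[0,1]$, the function $f_\kappa=r^{-\kappa}g$ extends continuously to $[0,1]$. Let $M_\kappa$ be the set of its maximum points. We have $0\notin M_\kappa$ for $\kappa<1$.

\emph{Step 1: Replacement.} Fix $\kappa$, and multiply $g$ by a constant so that $\max f_\kappa=1$. Thus $g\le r^\kappa$. Suppose that $I=[r_1,r_2]$ is an interval of one of the following types:
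\begin{itemize}
\item[(a)] $\kappa=0$, $r_1\in M_0\cap(0,1)$ and $r_2=1$;
\item[(b)] $\kappa=1$, $r_1=0$ and $r_2\in M_1\cap(0,1)$;
\item[(c)] $0<\kappa<1$, and $r_1<r_2$ both belong to $M_\kappa\cap(0,1)$.
\end{itemize}
Define $\tilde g=r^\kappa$ on $I$ and $\tilde g=g$ elsewhere, and put $\psi=\tilde g-g\ge0$. The graphs of $g$ and $r^\kappa$ are tangent at those endpoints of $I$ which lie in $(0,1)$. Hence $G_{\tilde g}\in C^{1,1}_{loc}(B)$, and
\[
H=r^{-\kappa}(\cL\tilde g-\lambda\tilde g)=r^{-\kappa}(\cL\psi-\lambda\psi)
\]
is continuous on $(0,1)$. By \eqref{touch},
\begin{equation}\label{H-end}
H\le0\quad\text{at every endpoint of $I$ which lies in $(0,1)$.}
\end{equation}
On the other hand, \eqref{ground}, the weak equation for $G_g$ and Lemma~\ref{lem-L}(ii) give
\[
0\le\cE_B(G_\psi)-\lambda\int_B|G_\psi|^2dx=\cE_B(G_{\tilde g},G_\psi)-\lambda\int_BG_{\tilde g}\cdot G_\psi\,dx=|S|\int_I\psi H\,r^{\kappa+N-1}dr.
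\]
Since $H\equiv0$ in case $\psi\equiv0$, it follows in any case that
\begin{equation}\label{H-int}
H\ge0\quad\text{at some point of $(r_1,r_2)$.}
\end{equation}
We now apply \eqref{touch} to $r^\kappa-\tilde g$, which is nonnegative and vanishes on $I$. Expanding $k_1$ by Lemma~\ref{lem-series}, we get for $r\in(r_1,r_2)$
\begin{equation}\label{H-formula}
H(r)=V_\kappa(r)-\lambda+\sum_{j\ge0}b_j\alpha_jr^{2j+1-\kappa}+\sum_{j\ge0}b_j\beta_jr^{-N-2s-2j-1-\kappa},
\end{equation}
where
\[
\alpha_j=\int_{r_2}^1(\rho^\kappa-g)\rho^{-2-2s-2j}d\rho\ge0,\qquad\beta_j=\int_0^{r_1}(\rho^\kappa-g)\rho^{N+2j}d\rho\ge0.
\]
By \eqref{V-eq}, the function $Y=r^{-2s}\theta(r^{2s}H)=(\theta+2s)H$ is given by
\begin{equation}\label{Y}
Y=y-k_0-2s\lambda+P-Q,\qquad y=r^{-\kappa}k_1=\sum_{j\ge0}b_jr^{2j+1-\kappa},
\end{equation}
with
\[
P=\sum_{j\ge0}(2j+1-\kappa+2s)\alpha_jb_jr^{2j+1-\kappa},\qquad Q=\sum_{j\ge0}(N+2j+1+\kappa)\beta_jb_jr^{-N-2s-2j-1-\kappa}.
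\]
Note that $Q\ge0$ and $\theta Q\le0$.

\emph{Step 2: $M_0=\{1\}$.} Otherwise there is an interval of type (a). Then $P=0$ and $y=k_1<k_0$, so $Y<0$. Thus $r^{2s}H$ is strictly decreasing on $[r_1,1)$, which is incompatible with \eqref{H-end} and \eqref{H-int}. In particular $g(1)>0$. For $\kappa>0$ we then have $f_\kappa'(1)=-\kappa g(1)<0$, and so $1\notin M_\kappa$.

\emph{Step 3: $M_1=\{0\}$.} Otherwise there is an interval of type (b). Then all $\beta_j$ vanish, and $H$ is strictly increasing on $(0,r_2]$ by \eqref{H-formula} and Lemma~\ref{lem-L}(i). Again this is incompatible with \eqref{H-end} and \eqref{H-int}.

\emph{Step 4: $M_\kappa$ is a single point for $0<\kappa<1$.} Otherwise there is an interval of type (c). By \eqref{H-end} and \eqref{H-int}, the maximum of $r^{2s}H$ over $I$ is attained at an interior point $r$. At this point $Y=0$ and $\theta Y\le0$.

The numbers $\alpha_j$ are positive because $1\notin M_\kappa$, and they increase with $j$. So the coefficients of $P$ are those of $y$ multiplied by a positive increasing sequence $(\gamma_j)$, and
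\[
y\,\theta P-P\,\theta y=\sum_{i<j}2(j-i)(\gamma_j-\gamma_i)b_ib_j\,r^{2i+2j+2-2\kappa}\ge0.
\]
With $\gamma=\theta y/y>0$, this means $\theta P\ge\gamma P>0$. If $y(r)\ge k_0(r)$, Lemma~\ref{lem-ratio}(ii) yields $\theta Y\ge\theta P>0$ at $r$. If $y(r)\le k_0(r)$, then Lemma~\ref{lem-ratio}(i), \eqref{Y} and $Y(r)=0$ yield
\[
\theta Y\ge\gamma(y-k_0+P)=\gamma(2s\lambda+Q)>0\qquad\text{at $r$.}
\]
Both cases are contradictory.

\emph{Step 5: Conclusion.} Write $M_\kappa=\{R(\kappa)\}$. We check that $R$ is continuous on $[0,1]$. Let $\kappa_n\to\kappa$ and $R(\kappa_n)\to r_*$. If $r_*>0$, passing to the limit shows that $r_*\in M_\kappa$. If $r_*=0$, then $\kappa=1$, since otherwise $g(1)\le f_{\kappa_n}(R(\kappa_n))\to0$. In both cases $r_*=R(\kappa)$.

As $R(0)=1$ and $R(1)=0$, every $r\in(0,1)$ equals $R(\kappa)$ for some $\kappa\in(0,1)$. The function $t\mapsto\log g(e^t)$ then lies below its tangent line at $t=\log r$, whose slope is $p(r)=\kappa$. Hence this function is concave. So $p$ is nonincreasing, and it is the inverse of $R:(0,1)\to(0,1)$.
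\end{proof}

It remains to exclude radial eigenfunctions. As in the Dirichlet problem studied in \cite{FFTW}, we do this by testing the differentiated equation with a truncation of the derivative.

\begin{lemma}\label{lem-radial}
If $u$ is a nonconstant radial eigenfunction of $\cD^s_B$ with eigenvalue $\Lambda$, then $\Lambda>\lambda$.
\end{lemma}

\begin{proof}
Write $\nabla u=G_w$, where $w$ is the radial derivative of $u$. By Lemma~\ref{lem-reg}, $w\in C([0,1])$ and $w(0)=w(1)=0$. Differentiating the equation
\[
\mathrm{P.V.}\int_{B-x}\big(u(x)-u(x+z)\big)K(z)\,dz=\Lambda u(x)
\]
with respect to $x$, we obtain
\[
\cD^s_B\nabla u(x)+\int_S\big(u(\omega)-u(x)\big)K(x-\omega)\,\omega\,d\omega=\Lambda\nabla u(x),
\]
that is,
\[
\cL w(r)+k_1(r)\int_r^1w\,d\rho=\Lambda w(r).
\]
Suppose that $\Lambda\le\lambda$. Changing the sign of $u$ if necessary, we find $\delta>0$ such that $z=w-\delta g$ is positive somewhere. Since $g(1)>0$, the function $z^+$ vanishes near $1$ and is Lipschitz. On $\{z>0\}$ we have $w>0$, and hence
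\begin{equation}\label{z-eq}
\cL z(r)-\lambda z(r)\le-k_1(r)\int_r^1w\,d\rho.
\end{equation}
By Lemma~\ref{lem-L}(ii) and \eqref{ground}, applied to $z^+$,
\[
\int_0^1z^+(\cL z-\lambda z)\,r^{N-1}dr\ge-\frac{\cE_B(G_{z^-},G_{z^+})}{|S|}=\int_0^1\!\!\int_0^1z^+(r)z^-(\rho)k_1(r,\rho)(r\rho)^{N-1}d\rho\,dr.
\]
For $r<\rho<1$ we have $k_1(r,\rho)\rho^{N-1}=\rho^{-1-2s}k_1(r/\rho)\ge k_1(r)$. Together with \eqref{z-eq}, this gives
\[
0\ge\int_0^1z^+(r)k_1(r)\Big(\int_r^1(z^-+w)\,d\rho\Big)r^{N-1}dr.
\]
This is impossible, because $z^-+w\ge\delta g>0$ on $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ball}]
Clearly $\lambda^B_{1,s}\le\lambda$. By Lemma~\ref{lem-radial}, an eigenfunction $u$ for $\lambda^B_{1,s}$ is not radial. Hence $u-u\circ\sigma_e\ne0$ for the reflection $\sigma_e$ at some hyperplane $e^\perp$. This is an odd eigenfunction, so $\lambda^B_{1,s}=\lambda$. By Lemma~\ref{lem-odd}, it is a nonzero multiple of $e\cdot G_g$, and therefore $u$ is not orthogonal to $e\cdot G_g$. Thus the components of $G_g$ span the eigenspace. The properties of $g$ are contained in Lemma~\ref{lem-odd} and Proposition~\ref{prop-concave}.
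\end{proof}

\section{Calibration estimates and proof of Theorem~\ref{thm-main}}\label{sec:calib}

For a Lipschitz function $\tau$ on $[0,1]$ with $\tau(1)=1$, we define
\[
J(\tau)=\int_B|e_1-G_\tau(y)|^2K(e_1-y)\,dy=\int_0^1\Big(k_0(1-\tau)^2+2(k_0-k_1)\tau\Big)\rho^{N-1}d\rho
\]
and, whenever the integral converges,
\[
X_\kappa(\tau)=\int_0^1(k_0\tau-k_1)(\rho\tau'-\kappa\tau)\,\rho^{N-1}d\rho.
\]
For $s<\frac12$ it always converges, by Lemma~\ref{lem-series}. We begin with the Hardy-type inequality mentioned in the introduction.

\begin{lemma}\label{lem-hardy}
If $0<s<\frac12$, then $X_{1-2s}(\tau)\le sJ(\tau)$ for every Lipschitz function $\tau$ with $\tau(1)=1$.
\end{lemma}

\begin{proof}
In this proof, $\theta=\rho\frac d{d\rho}$, and all integrals are taken over $(0,1)$ with respect to $d\rho/\rho$. Put
\[
A=\rho^Nk_0,\qquad D=\rho^N(k_0-k_1),\qquad\phi=1-\tau,
\]
and
\[
M=\theta A+(2-2s)A,\qquad L=\theta D+D+(1-2s)A.
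\]
We first show that
\begin{equation}\label{LM}
0<L\le(1-\rho)M\qquad\text{and}\qquad\int(1-\rho)L=2\int D.
\end{equation}
By \eqref{k-bounds}, $\theta D\ge(\frac N2-s)D$, so $L>0$. Writing $n=N+2j$, we have
\[
M-L=(\theta+1)(\rho^Nk_1)=\sum_j(n+2)b_j\rho^{n+1}\ge\sum_j(n+2-2s)a_j\rho^{n+1}=\rho M.
\]
By \eqref{k-bounds}, $D\le C(1-\rho)^{-2s}$, and since $k_0$ is convex, $M\le C(1-\rho)^{-2-2s}$. As $s<\frac12$, all integrals below therefore converge absolutely, and the integrations by parts produce no boundary terms. In particular, $\int(1-\rho)(\theta D+D)=\int D$. Moreover, \eqref{recursion} gives
\[
\int D=\int(1-\rho)A-\int\rho^N(k_1-\rho k_0)=\sum_j\frac{a_j}{n(n+1)}-\sum_j\frac{2s\,a_j}{n(n+1)}=(1-2s)\int(1-\rho)A.
\]
This proves \eqref{LM}. Next, we have
\[
J(\tau)=\int\big(A\phi^2+2D(1-\phi)\big),\qquad X_{1-2s}(\tau)=-\int(D-A\phi)\big(\theta\phi+(1-2s)(1-\phi)\big).
\]
Integrating the terms with $\theta\phi$ by parts and then using \eqref{LM}, we conclude that
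\[
sJ(\tau)-X_{1-2s}(\tau)=\int\Big(\frac12M\phi^2-L\phi+D\Big)\ge\frac12\int\frac L{1-\rho}\big(\phi-(1-\rho)\big)^2\ge0.\qedhere
\]
\end{proof}

We now normalize $g$ by $g(1)=1$ and extend it by
\[
g(r)=r^{\kappa_*}\quad\text{for $r>1$},\qquad\kappa_*=(1-2s)^+.
\]
Then $g$ is nondecreasing, $G=G_g$ is Lipschitz on $\R^N$, and $p=rg'/g$ takes values in $[0,1]$. For $r>0$ we put
\[
\tau_r(\rho)=\frac{g(r\rho)}{g(r)},\qquad h(r)=r^{-2s}J(\tau_r),\qquad Z(r)=g(r)^2\big(h(r)-\lambda\big).
\]
Since $0\le p\le1$, we have $\rho\le\tau_r(\rho)\le1$ for $\rho\in[0,1]$. By dominated convergence, $h$ and $Z$ are continuous on $(0,\infty)$.

\begin{lemma}\label{lem-calib}
For every bounded measurable set $\Omega\subset\R^N$,
\[
\cE_\Omega(G)-\lambda\int_\Omega|G|^2dx\le\int_\Omega Z(|x|)\,dx.
\]
Equality holds if $\Omega$ is a ball centered at $0$. In particular, $\int_BZ(|x|)\,dx=0$.
\end{lemma}

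\begin{proof}
By the symmetry of the integrand,
\[
\cE_\Omega(G)=\int_\Omega\int_{\Omega\cap B_{|x|}}|G(x)-G(y)|^2K(x-y)\,dy\,dx\le\int_\Omega\int_{B_{|x|}}|G(x)-G(y)|^2K(x-y)\,dy\,dx,
\]
with equality for centered balls. After a rotation and a dilation, the last inner integral is seen to be $g(|x|)^2h(|x|)$.
\end{proof}

The following proposition is the core of the argument.

\begin{prop}\label{prop-Z}
We have $Z(r)\ge Z(1)$ for $0<r<1$, and
\begin{equation}\label{Z-out}
Z(1)-Z(r)\ge c\,g(r)^2\min\{r-1,1\}\qquad\text{for $r>1$.}
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: $h(1)<\lambda$.} By scaling, $\lambda^{B_R}_{1,s}=R^{-2s}\lambda$. Since $G$ has mean zero in $B_R$, Lemma~\ref{lem-calib} gives
\[
\int_{B_R}Z(|x|)\,dx\ge\lambda(R^{-2s}-1)\int_{B_R}|G|^2dx\qquad\text{for all $R>0$,}
\]
with equality at $R=1$. Both sides therefore have the same derivative at $R=1$, and so
\[
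h(1)-\lambda=Z(1)=-\frac{2s\lambda}{|S|}\int_B|G|^2dx<0.
\]

\emph{Step 2: The derivative of $h$.} For $r\ne1$ and $r\rho\ne1$,
\begin{equation}\label{dtau}
r\partial_r\tau_r(\rho)=\rho\tau_r'(\rho)-p(r)\tau_r(\rho)=\tau_r(\rho)\big(p(r\rho)-p(r)\big).
\end{equation}
Moreover, $|k_0\tau_r-k_1|\le C(1-\rho)^{-2s}$ by \eqref{k-bounds}. If $s<\frac12$, this bound is integrable. If $s\ge\frac12$, then $g'(1)=0=\kappa_*$, so by Lemma~\ref{lem-odd} the function $p$ is locally H\"older continuous on $(0,\infty)$ with an exponent $\eps>2s-1$. In both cases we may differentiate under the integral sign, and we get
\begin{equation}\label{dh}
\frac12r^{1+2s}h'(r)=X_{p(r)}(\tau_r)-sJ(\tau_r)\qquad\text{for $r\ne1$.}
\end{equation}
Suppose now that
\begin{equation}\label{good}
1-2s\le p(r)\le p(r\rho)\qquad\text{for a.e. $\rho\in(0,1)$.}
\end{equation}
Then the expression in \eqref{dtau} lies between $0$ and $2s\tau_r$. Since $k_0\tau_r-k_1\le k_0-k_1$, it follows that $X_{p(r)}(\tau_r)\le2s\int_0^1(k_0-k_1)\tau_r\rho^{N-1}d\rho$. Hence \eqref{good} implies
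\begin{equation}\label{dh-good}
\frac12r^{1+2s}h'(r)\le-s\int_0^1k_0(1-\tau_r)^2\rho^{N-1}d\rho\le0.
\end{equation}

\emph{Step 3: The region $r>1$.} Let $s\ge\frac12$. Then $p(r)=0$, so \eqref{good} holds. For $r<2$ and $\rho\le\frac14$ we have $\tau_r(\rho)\le g(\frac12)<1$. Thus \eqref{dh-good} gives $h'\le-c$ on $(1,2)$ and $h'\le0$ on $(1,\infty)$. As $g=1$ on $[1,\infty)$, this proves \eqref{Z-out}.

Let $s<\frac12$. Then $p(r)=1-2s$, and $h'(r)\le0$ by \eqref{dh} and Lemma~\ref{lem-hardy}. Hence $Z(r)\le g(r)^2Z(1)$, and Step 1 gives
\[
Z(1)-Z(r)\ge|Z(1)|\,g(r)^2\big(1-r^{-2(1-2s)}\big).
\]
This proves \eqref{Z-out} in the second case as well.

\emph{Step 4: The region $r<1$.} We claim that
\begin{equation}\label{barrier}
h'(r)\le0\qquad\text{whenever $0<r<1$ and $h(r)\le\lambda$.}
\end{equation}
If $p(r)\ge1-2s$, then \eqref{good} holds by Proposition~\ref{prop-concave}, and the claim follows from \eqref{dh-good}. So let $p(r)<1-2s$, which forces $s<\frac12$. Define
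\[
F(\tau)=\int_0^1(k_0-k_1\tau)\rho^{N-1}d\rho.
\]
Then $J(\tau)-F(\tau)=\int_0^1(k_0\tau-k_1)\tau\rho^{N-1}d\rho$, and therefore
\begin{equation}\label{shift}
X_{p(r)}(\tau_r)=X_{1-2s}(\tau_r)+\big(1-2s-p(r)\big)\big(J(\tau_r)-F(\tau_r)\big).
\end{equation}
Since $G$ is Lipschitz and $s<\frac12$, the function $\cD^s_BG$ is continuous on $\ov B$. So the eigenvalue equation holds at $e_1$, where it reads $F(\tau_1)=\lambda$. By \eqref{dtau} and Proposition~\ref{prop-concave} we have $\tau_r\le\tau_1$. Consequently,
\[
F(\tau_r)\ge F(\tau_1)=\lambda\ge r^{2s}h(r)=J(\tau_r).
\]
Now \eqref{shift} and Lemma~\ref{lem-hardy} show that $X_{p(r)}(\tau_r)\le sJ(\tau_r)$, and \eqref{barrier} follows from \eqref{dh}.

Suppose that $h(r_0)<h(1)$ for some $r_0<1$, and let $r_1$ be the first point of $(r_0,1]$ with $h(r_1)=h(1)$. On $(r_0,r_1)$ we have $h<h(1)<\lambda$, so $h$ is nonincreasing there by \eqref{barrier}. This is a contradiction. Hence $h\ge h(1)$ on $(0,1)$. Since $g\le1$ there and $Z(1)<0$, we obtain $Z(r)\ge g(r)^2Z(1)\ge Z(1)$.
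\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
\emph{The inequality.} By scaling, we may assume that $|\Omega|=|B|$. The function
\[
x_0\mapsto\int_\Omega\int_0^{|x-x_0|}g(r)\,dr\,dx
\]
is of class $C^1$ and tends to infinity as $|x_0|\to\infty$. Placing the origin at a minimum point, we achieve that $\int_\Omega G\,dx=0$. The components of $G$ can then be used in \eqref{def-lambda}, and $\lambda^\Omega_{1,s}\int_\Omega|G|^2dx\le\cE_\Omega(G)$. Put $m=|\Omega\setminus B|=|B\setminus\Omega|$. By Lemma~\ref{lem-calib} and Proposition~\ref{prop-Z},
\begin{align}
\big(\lambda-\lambda^\Omega_{1,s}\big)\int_\Omega|G|^2dx&\ge\int_BZ(|x|)\,dx-\int_\Omega Z(|x|)\,dx\notag\\
&=\int_{B\setminus\Omega}\big(Z(|x|)-Z(1)\big)dx+\int_{\Omega\setminus B}\big(Z(1)-Z(|x|)\big)dx\notag\\
&\ge c\int_{\Omega\setminus B}|G|^2\min\{|x|-1,1\}\,dx.\label{deficit}
\end{align}
Let $W=\int_{\Omega\setminus B}|G|^2dx\ge m$, and choose $t\in[1,2)$ with $|B_t\setminus B|=\frac m2$. Then $t-1\ge cm$. At least half of the measure of $\Omega\setminus B$ lies outside $B_t$. Since $g$ is nondecreasing, so does at least half of the integral $W$. The right-hand side of \eqref{deficit} is thus at least $cmW$. As $\int_\Omega|G|^2dx\le|B|+W$, we arrive at
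\[
\lambda^B_{1,s}-\lambda^\Omega_{1,s}\ge\frac{cmW}{|B|+W}\ge\frac{cm^2}{2|B|}.
\]
Since $\cA(\Omega)\le2m/|B|$, this proves \eqref{SW}.

\emph{Optimality of the exponent.} Let $N\ge2$, and let $P\ne0$ be a homogeneous harmonic polynomial of degree $4$. Let $\Phi_t$ be the flow of $\nabla P$, which preserves volume, and put $\Omega_t=\Phi_t(B)$ for small $t>0$. Uniformly for $x\ne y$ in $B$, we have
\[
\frac{K(\Phi_t(x)-\Phi_t(y))}{K(x-y)}=1+t\,m_P(x,y)+O(t^2),
\]
with the bounded function
\[
m_P(x,y)=-(N+2s)\frac{(\nabla P(x)-\nabla P(y))\cdot(x-y)}{|x-y|^2}.
\]
Let $\cE'_P$ be the form obtained from $\cE_B$ by multiplying the kernel by $m_P$. The map sending $P$ to the quadratic form $e\mapsto\cE_P'(e\cdot G)$ on $\R^N$ is linear and $O(N)$-equivariant. Quadratic forms only contain spherical harmonics of degrees $0$ and $2$, so this map vanishes by Schur's lemma. By Theorem~\ref{thm-ball}, $\cE'_P$ thus vanishes on the eigenspace of $\lambda$.

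Write a function $u\in H^s(B)$ of mean zero as $u=v+w$, with $v$ in this eigenspace and $w$ orthogonal to it. Then
\[
\cE_B(u)-\lambda\|u\|^2_{L^2(B)}\ge c\,\cE_B(w),\qquad|\cE'_P(u)|\le C_P\big(\cE_B(v)^{1/2}\cE_B(w)^{1/2}+\cE_B(w)\big),
\]
where $C_P$ denotes constants which also depend on $P$. For small $t$, Young's inequality gives
\[
\cE_{\Omega_t}(u\circ\Phi_t^{-1})\ge\lambda\|u\|^2_{L^2(B)}-C_Pt^2\cE_B(u)\ge\lambda\|u\|^2_{L^2(B)}-2C_Pt^2\cE_{\Omega_t}(u\circ\Phi_t^{-1}).
\]
Therefore $\lambda^{\Omega_t}_{1,s}\ge\lambda-O(t^2)$. On the other hand, $|\Omega_t\triangle B|=4t\int_S|P|\,d\omega+O(t^2)$. Since $\Omega_t=-\Omega_t$, we have for every $x_0\in\R^N$
\[
|B\triangle(B+x_0)|\le|(B-x_0)\triangle(B+x_0)|\le2|\Omega_t\triangle(B+x_0)|.
\]
Hence $3|B|\cA(\Omega_t)\ge|\Omega_t\triangle B|$. So $\cA(\Omega_t)$ is of exact order $t$, while the deficit in \eqref{SW} is $O(t^2)$.
\end{proof}

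\section{Bounds for the eigenvalues of $L^\Omega_\Delta$}\label{sec:log}

For $s=0$, the argument of Lemma~\ref{lem-calib} can be carried out explicitly with linear trial functions. Concentric balls may then be replaced by homothetic ellipsoids adapted to $\Omega$.

\begin{proof}[Proof of Theorem~\ref{thm-log}]
Assume \eqref{inertia}, and put $Q=\mathrm{diag}(q_1,\dots,q_N)$ and $|x|_Q^2=x\cdot Qx$. For $u(x)=\xi\cdot x$ with $\xi\ne0$, we have
\begin{equation}\label{log-calib}
\cE_{0,\Omega}(u,u)\le\int_\Omega\int_{\{|y|_Q<|x|_Q\}}\frac{(\xi\cdot(x-y))^2}{|x-y|^N}\,dy\,dx.
\end{equation}
Equality holds only if the set of all $(x,y)$ with $x\in\Omega$, $y\notin\Omega$ and $|y|_Q<|x|_Q$ is a null set. This means that $\Omega$ is an ellipsoid $\{|x|_Q<R\}$, up to a null set.

Write $y=x-t\omega$ with $t>0$ and $\omega\in S$. The condition $|y|_Q<|x|_Q$ becomes $t<2\,x\cdot Q\omega/|\omega|_Q^2$. So the inner integral in \eqref{log-calib} equals
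\[
\int_S(\xi\cdot\omega)^2\,\frac{(x\cdot Q\omega)^2}{|\omega|_Q^4}\,d\omega.
\]
By \eqref{inertia}, $\int_\Omega(x\cdot Q\omega)^2dx=|\omega|_Q^2$. Consequently,
\begin{equation}\label{log-quot}
c_N\cE_{0,\Omega}(u,u)\le\frac2{|S|}\int_S\frac{(\xi\cdot\omega)^2}{|\omega|_Q^2}\,d\omega=2\sum_{i=1}^N\eta_i\frac{\xi_i^2}{q_i},\qquad\text{while}\quad\|u\|^2_{L^2(\Omega)}=\sum_{i=1}^N\frac{\xi_i^2}{q_i}.
\end{equation}
The number $\eta_i$ is increasing in $q_i$ and decreasing in $q_j$ for $j\ne i$, and exchanging $q_i$ with $q_j$ exchanges $\eta_i$ with $\eta_j$. Hence $\eta_1\le\dots\le\eta_N$. The min-max principle, applied to the span of $x_1,\dots,x_n$, now gives $\mu^\Omega_{n,0}\le2\eta_n$, and \eqref{log-sum} follows.

If equality holds in \eqref{log-sum}, then $\mu^\Omega_{1,0}=2\eta_1$. This forces equality in \eqref{log-calib} for $\xi=e_1$, so $\Omega$ is an ellipsoid. Since $|\omega|_Q^2\ge q_1$, we also have $\eta_1\le\frac1N$, with equality only if $q_1=\dots=q_N$. Thus $\mu^\Omega_{1,0}\le\frac2N$, and equality is only possible for balls.

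It remains to compute the eigenvalues of $B$. By Newton's theorem,
\[
\int_B\frac{x-y}{|x-y|^N}\,dy=\frac{|S|}N\,x\qquad\text{for $x\in B$.}
\]
So $x_1,\dots,x_N$ are eigenfunctions of $L^B_\Delta$ with eigenvalue $\frac2N$. By \cite[Theorem 1.3]{TW}, along a suitable sequence $s\to0^+$, the $L^2$-normalized eigenfunctions $g(|x|)\hat x_1$ of Theorem~\ref{thm-ball} converge in $L^2(B)$ to an eigenfunction $\zeta$ for $\mu^B_{1,0}$. Since $x_1\zeta\ge0$, the functions $\zeta$ and $x_1$ are not orthogonal. Hence $\mu^B_{1,0}=\dots=\mu^B_{N,0}=\frac2N$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALL} O. Alvarez, J.-M. Lasry, and P.-L. Lions, \emph{Convex viscosity solutions and state constraints.} J. Math. Pures Appl. 76 (1997): 265--288.

\bibitem{BLM} R. Ba\~nuelos, R. Lata{\l}a, and P. J. M\'endez-Hern\'andez, \emph{A Brascamp--Lieb--Luttinger-type inequality and applications to symmetric stable processes.} Proc. Amer. Math. Soc. 129 (2001): 2997--3008.

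\bibitem{BP1} V. Bobkov and E. Parini, \emph{Symmetry of fractional Neumann eigenfunctions in the ball.} arXiv:2603.10550 (2026).

\bibitem{BP2} V. Bobkov and E. Parini, \emph{Non-validity of the Szeg\H{o}--Weinberger inequality for the fractional Laplacian.} arXiv:2612.03641 (2026).

\bibitem{BBC} K. Bogdan, K. Burdzy, and Z.-Q. Chen, \emph{Censored stable processes.} Probab. Theory Related Fields 127 (2003): 89--152.

\bibitem{BrPr} L. Brasco and A. Pratelli, \emph{Sharp stability of some spectral inequalities.} Geom. Funct. Anal. 22 (2012): 107--135.

\bibitem{Ca} X. Cabr\'e, \emph{Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory.} Ann. Mat. Pura Appl. 199 (2020): 1979--1995.

\bibitem{CW} H. Chen and T. Weth, \emph{The Dirichlet problem for the logarithmic Laplacian.} Comm. Partial Differential Equations 44 (2019): 1100--1139.

\bibitem{DS} L. M. Del Pezzo and A. M. Salort, \emph{The first non-zero Neumann $p$-fractional eigenvalue.} Nonlinear Anal. 118 (2015): 130--143.

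\bibitem{DRV} S. Dipierro, X. Ros-Oton, and E. Valdinoci, \emph{Nonlocal problems with Neumann boundary conditions.} Rev. Mat. Iberoam. 33 (2017): 377--416.

\bibitem{Fa} M. M. Fall, \emph{Regional fractional Laplacians: Boundary regularity.} J. Differential Equations 320 (2022); arXiv:2007.04808.

\bibitem{FFTW} M. M. Fall, P. A. Feulefack, R. Y. Temgoua, and T. Weth, \emph{Morse index versus radial symmetry for fractional Dirichlet problems.} Adv. Math. 384 (2021); arXiv:2002.09793.

\bibitem{FR} M. M. Fall and X. Ros-Oton, \emph{Global Schauder theory for minimizers of the $H^s(\Omega)$ energy.} J. Funct. Anal. 283 (2022); arXiv:2106.07593.

\bibitem{JKX} T. Jin, D. Kriventsov, and J. Xiong, \emph{On a Rayleigh--Faber--Krahn inequality for the regional fractional Laplacian.} Ann. Appl. Math. 37 (2021); arXiv:2108.07967.

\bibitem{Pa} V. Pagliari, \emph{Halfspaces minimise nonlocal perimeter: a proof via calibrations.} Ann. Mat. Pura Appl. 199 (2020): 1685--1696.

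\bibitem{Sz} G. Szeg\H{o}, \emph{Inequalities for certain eigenvalues of a membrane of given area.} J. Rational Mech. Anal. 3 (1954): 343--356.

\bibitem{TW} R. Y. Temgoua and T. Weth, \emph{The eigenvalue problem for the regional fractional Laplacian in the small order limit.} arXiv preprint (December 2021).

\bibitem{We} H. F. Weinberger, \emph{An isoperimetric inequality for the $N$-dimensional free membrane problem.} J. Rational Mech. Anal. 5 (1956): 633--636.

\end{thebibliography}

\end{document}
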